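\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle,enumerate}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{thmx}{Theorem}
\newtheorem{qu}{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\h}{\mathfrak H}
\newcommand{\sh}{\shuffle}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\MZ}{\mathcal{MZ}}
\newcommand{\qMZ}{\mathrm q\mathcal{MZ}}
\newcommand{\MZB}{\mathcal{MZB}}
\newcommand{\mb}{\genfrac{[}{]}{0pt}{}}

\begin{document}
\title{\bf Shuffle brackets which span\\ the algebra of bi-brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
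\maketitle

\begin{abstract}
Bachmann constructed a subalgebra of the algebra of bi-brackets which is spanned by $q$-series fulfilling the shuffle product of multiple zeta values, and which underlies the shuffle regularised multiple Eisenstein series. We show that such $q$-series can be chosen so that they span the whole algebra, compatibly with the weight, the length and admissibility. Up to length four we prove this for Bachmann's own series. In higher length we allow a correction term, whose existence rests on a new family of relations between brackets. As a consequence we obtain shuffle regularised multiple Eisenstein series in terms of which every bi-bracket can be written.
\end{abstract}

\section{Introduction}
The product of two multiple zeta values (MZV)
\[ \zeta(s_1,\dots,s_l)=\sum_{n_1>\dots>n_l>0}n_1^{-s_1}\cdots n_l^{-s_l}\qquad(s_1\ge2) \]
can be expanded by the stuffle and by the shuffle product. In \cite{Ba} Bachmann realised both products inside the algebra $\BD$ spanned by $1$ and the bi-brackets
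\[ \mb{s_1,\dots,s_l}{r_1,\dots,r_l}=\sum_{\substack{u_1>\dots>u_l>0\\ v_1,\dots,v_l>0}}\ \prod_{j=1}^l\frac{u_j^{r_j}}{r_j!}\frac{v_j^{s_j-1}}{(s_j-1)!}\,q^{u_jv_j}\qquad(s_j\ge1,\ r_j\ge0). \]
For $r_1=\dots=r_l=0$ these are the brackets $[s_1,\dots,s_l]$ of \cite{BK}, of weight $s_1+\dots+s_l$ and length $l$. Together with $1$ they span an algebra $\MD$, and the admissible ones ($s_1\ge2$) give a subalgebra $\qMZ$. By \cite[Theorem 1]{Ba} there are subalgebras $\MD^\ast\subset\MD$ and $\MD^\sh\subset\BD$, spanned by series $[s_1,\dots,s_l]^\ast$ and $[s_1,\dots,s_l]^\sh$ which fulfill the stuffle and the shuffle product. The latter satisfy
\begin{equation}\label{eq:agree}
[s_1,\dots,s_l]^\sh=[s_1,\dots,s_l]\qquad\text{for } s_1\ge1,\ s_2,\dots,s_l\ge2 .
\end{equation}
This is the reason why the regularised multiple Eisenstein series $G^\sh$ of \cite{BT} extend the classical ones. We call a family of series $[s_1,\dots,s_l]^S\in\BD$ without constant terms a \emph{system of shuffle brackets} if it fulfills the shuffle product and \eqref{eq:agree}. The spaces $\MD^S$ and $\qMZ^S$ are defined like $\MD$ and $\qMZ$.

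The equality $\MD^\ast=\MD$ is clear from the construction. Hirose, Maesaka and Watanabe \cite{HMW} proved $\BD=\MD$, and van Ittersum \cite[Theorem 1.5]{vI} obtained the filtered form predicted in \cite[Conjecture 4.3]{Ba}:
\begin{equation}\label{eq:vI}
\mb{s_1,\dots,s_l}{r_1,\dots,r_l}\in\Big\langle\text{brackets of weight}\le\sum(s_j+r_j)\text{ and length}\le l+\sum r_j\Big\rangle_\Q .
\end{equation}
So one knows that $\MD^\sh\subset\MD^\ast=\MD=\BD$. Computations up to weight $10$ led to \cite[Conjecture 5.10]{Ba}, which predicts in particular that $\qMZ^\sh$ and $\qMZ$ have the same graded dimensions. The recent structure theorems for multiple Eisenstein series in \cite{BKM} and \cite{BKa} do not give this, and to our knowledge even the following was open.

\begin{qu}\emph{Is there a system of shuffle brackets which spans all of $\BD$?}\end{qu}

The difficulty lies in \eqref{eq:agree}, since without it one could prescribe the series freely on Lyndon words. We answer the question with both filtrations.

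\begin{thmx}\label{thm:1}
There is a system of shuffle brackets with the following properties.
\begin{enumerate}[i)]
\item For all $k$ and $l$, its members of weight $\le k$ and length $\le l$ span the same $\Q$-vector space as the brackets of weight $\le k$ and length $\le l$. The same holds if both sides are restricted to admissible indices.
\item We have
\[ \MD^S=\MD^\ast=\MD=\BD\qquad\text{and}\qquad\qMZ^S=\qMZ, \]
and \eqref{eq:vI} holds with the $[\dots]^S$ in place of the brackets.
\item For $l\le4$ and every weight, $[s_1,\dots,s_l]^S=[s_1,\dots,s_l]^\sh$.
\end{enumerate}
\end{thmx}

Let $\MZ$ be the $\Q$-algebra of MZV, put $\mathcal K=\MZ[(2\pi i)^{\pm1}]$, and let $\MZB$ be the $\mathcal K$-span of $\BD$. By \cite[Theorem 2]{Ba} the series $G^\sh$, and the stuffle regularised series $G^\ast$ whenever they exist, lie in $\MZB$. For our system this inclusion becomes an equality.

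\begin{thmx}\label{thm:2}
There are $q$-series $G^S_{s_1,\dots,s_l}$, for all $s_1,\dots,s_l\ge1$, such that:
\begin{enumerate}[i)]
\item They fulfill the shuffle product, have the shuffle regularised MZV as constant terms, and equal the multiple Eisenstein series $G_{s_1,\dots,s_l}$ if all $s_j\ge2$.
\item Together with $1$ they span $\MZB$ over $\mathcal K$. In particular their $\mathcal K$-span contains all bi-brackets, all $G^\sh$ and all $G^\ast$, and it is closed under $q\frac d{dq}$.
\end{enumerate}
\end{thmx}

Our system is obtained from Bachmann's by a correction which is zero exactly if his series already have property i) of Theorem \ref{thm:1}. We could not decide whether this happens in length $\ge5$. So we prove the equality of dimensions in \cite[Conjecture 5.10]{Ba} for the corrected system. For the original one we prove the inclusion $\qMZ^\sh\subset\qMZ$, and equality up to length four.

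\medskip
{\bf Content of this paper}: Section 2 fixes notation and gives an exchange identity for generating series. In Section 3 we use it to write the $[s_1,\dots,s_l]^\sh$ in terms of brackets and to treat length $\le4$. In Section 4 the same identity yields new relations between brackets, which bound the number of algebra generators that $\MD^\sh$ can miss. In Section 5 we show that \eqref{eq:agree} leaves enough freedom to supply these generators. Section 6 contains the proof of Theorem \ref{thm:2}.

\section{Brackets and their generating series}
Let $\h=\Q\langle x,y\rangle$, $z_s=x^{s-1}y$ and $\h^1=\Q\langle z_1,z_2,\dots\rangle$. The weight $|w|$ of a word is its number of letters $x,y$, and its length $l(w)$ is its number of letters $y$. A word is admissible if it begins with $x$ and ends with $y$, and $\h^0$ is spanned by $1$ and these words. We write $[w]=[s_1,\dots,s_l]$ for $w=z_{s_1}\cdots z_{s_l}$, with value $1$ on the empty word, and $(f|w)$ for the coefficient of $w$ in $f$.

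We use the standard facts on Lie polynomials and Lyndon words from \cite{R}. In particular $\h^1=\h^0[y]$ and $\h=\h^0[x,y]$ are polynomial rings for the shuffle product $\sh$. Also $\h^1=\h^0[z_1]$ is a polynomial ring for the index-shuffle, i.e.\ the shuffle in the letters $z_s$.

Put $L_s(t)=\frac1{(s-1)!}\sum_{v>0}v^{s-1}t^v$, so that
\[ [s_1,\dots,s_l]=\sum_{n_1>\dots>n_l>0}L_{s_1}(q^{n_1})\cdots L_{s_l}(q^{n_l}). \]
The function $L_s$ is a monic polynomial of degree $s$ in $\frac1{1-t}$. Hence $1,L_1,L_2,\dots$ is a basis of $R=\Q[\frac1{1-t}]$. We have
\[ L_s(0)=0,\qquad L_s(\infty)=-\delta_{s,1},\qquad tL_s'(t)=sL_{s+1}(t),\qquad L_s(e^X)=(-X)^{-s}+O(1). \]
It follows that $[u][v]$ is the bracket of the index-shuffle of $u$ and $v$, plus brackets of weight $\le|uv|$ and length $<l(uv)$. All of these are admissible if $u$ and $v$ are.

\begin{dfn}
Let $\mathcal A_{k,l}$ be spanned by the admissible brackets of weight $\le k$ and length $\le l$. Let $\mathcal D_{k,l}\subset\mathcal A_{k,l}$ be spanned by $\mathcal A_{k-1,l}$, $\mathcal A_{k,l-1}$ and the products $[u][v]$ with $u,v$ admissible, $|uv|\le k$ and $l(uv)\le l$. For $k>l\ge1$ we set
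\[ V_{k,l}=\operatorname{Hom}(\mathcal A_{k,l}/\mathcal D_{k,l},\Q). \]
By $V^0_{k,l}$ we denote the subspace of forms which vanish on all brackets of weight $k$ and length $l$ with all entries $\ge2$.
\end{dfn}

Since $\h^1=\h^0[z_1]$, for each $\lambda\in V_{k,l}$ there is a unique Lie polynomial $f_\lambda$ in the $z_s$, of weight $k$ and length $l$, with $(f_\lambda|w)=\lambda([w])$ for all admissible $w$ of this weight and length. The map $\lambda\mapsto f_\lambda$ is injective.

Now let $\A=\Q\langle\langle B,C_1,C_2,\dots\rangle\rangle$, where $B$ has weight $1$ and $C_k$ has weight $k$, and let $\A_R$ be the same ring with coefficients in $R$. The \emph{total weight} of a term $W(1-t)^{-m}X^i$ is the weight of the word $W$ plus $i-m$. We set
\[ a=1-B,\qquad b=1-C_1,\qquad M(\xi)=1+\sum_{k\ge1}C_kL_k(\xi),\qquad Z=(a-t)^{-1}=\sum_{s\ge1}\frac{B^{s-1}}{(1-t)^s}. \]
A linear operator $O(t):\A\to\A_R$ which does not decrease the total weight can be written as
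\begin{equation}\label{eq:expand}
O(t)=O(0)+\sum_{s\ge1}L_s(t)O_s,\qquad O_1=O(0)-O(\infty),
\end{equation}
where $O_s$ raises the weight by at least $s$. Write $O_w=O_{s_1}\cdots O_{s_l}$ for $w=z_{s_1}\cdots z_{s_l}$. If $O(0)=\mathrm{id}$, then $q$-adically
\begin{equation}\label{eq:iterate}
\lim_{N\to\infty}O(q^N)\cdots O(q^2)O(q)=\sum_w[w]\,O_w .
\end{equation}

The next lemma moves a linear factor through $M$. Such refactorisations are familiar from the isomonodromy theory of difference equations, see \cite{Bo}.

\begin{lem}\label{lem:exchange}
Put $g=1+\sum_kC_kL_k(ta^{-1})$ and $a'=gag^{-1}=1-B'$. There are $C'_k\in\A_R$ such that $M'(\xi)=1+\sum_kC_k'L_k(\xi)$ satisfies
\begin{equation}\label{eq:exchange}
(t-a'\xi)\,M(\xi)=M'(\xi)\,(t-a\xi).
\end{equation}
The substitution $\sigma_t:B\mapsto B',\ C_k\mapsto C_k'$ does not decrease the total weight. We have $\sigma_0(P)=aPa^{-1}$, while $\sigma_\infty$ fixes the $C_k$ and sends $B$ to $bBb^{-1}$.
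\end{lem}
\begin{proof}
Since $(1-ta^{-1})^{-1}=aZ$, the series $g$ lies in $\A_R$ and has total weight $\ge0$. It equals $1$ at $t=0$ and $b$ at $t=\infty$. Define $M'$ by \eqref{eq:exchange}, with coefficients in $\Q(t,\xi)$. From $(t-a'\xi)g=g(t-a\xi)$ we get
\[ M'(\xi)=g+(t-a'\xi)\sum_kC_k\,\frac{L_k(\xi)-L_k(ta^{-1})}{t-a\xi}. \]
Because $\frac1{1-\xi}-aZ=-\frac{(t-a\xi)Z}{1-\xi}$, each fraction is a polynomial in $\frac1{1-\xi}$ without constant term. So the coefficients of $M'$ are polynomials in $\frac1{1-\xi}$. As $M'(0)=1$ by \eqref{eq:exchange}, the series $M'$ has the stated form over $\Q(t)$.

Put $\xi=e^X$ and
\[ J=\frac{t-a\xi}{t-1}=1-\frac{1-ae^X}{1-t}. \]
Then $M'=gJg^{-1}MJ^{-1}$, and comparing polar parts at $X=0$ gives
\begin{equation}\label{eq:polar}
\sum_kC_k'(-X)^{-k}=gJg^{-1}\Big(\sum_kC_k(-X)^{-k}\Big)J^{-1}+O(1).
\end{equation}
The series $J^{\pm1}$ lie in $\A_R[[X]]$ and have total weight $\ge0$. Hence $C'_k$ lies in $\A_R$ and has total weight $\ge k$. Finally $J=ae^X$ at $t=0$ and $J=1$ at $t=\infty$.
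\end{proof}

\section{The brackets $[s_1,\dots,s_l]^\sh$}
By the proof of \cite[Theorem 5.7]{Ba}, the series $[s_1,\dots,s_l]^\sh$ is the coefficient of $X_1^{s_1-1}\cdots X_l^{s_l-1}$ in
\[ \sum_{0=m_0<m_1\le\dots\le m_l}\frac1{i_1!\,i_2!\cdots}\prod_{j=1}^le^{(m_j-m_{j-1})X_j}L_1(q^{m_j}), \]
where $i_n$ counts the $j$ with $m_j=n$. In other words $[w]^\sh=(\varphi|w)$ for $w\in\h^1$, where
\[ \varphi=\lim_{N\to\infty}e^xe^{L_1(q)y}\,e^xe^{L_1(q^2)y}\cdots e^xe^{L_1(q^N)y}\,e^{-Nx}. \]
This series is group-like, i.e.\ its coefficients fulfill the shuffle product, and $(\varphi|x)=0$.

Apart from admissibility, the following proposition is contained in \eqref{eq:vI}. The products $P_N$ in its proof are generating series of finite sums of the kind used in \cite{HMW}, which go back to \cite{MSW}. The idea of a recursion in $N$ is also taken from \cite{HMW}.

\begin{prop}\label{prop:incl}
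For admissible $w$ we have $[w]^\sh\in\mathcal A_{|w|,l(w)}$.
\end{prop}
\begin{proof}
Put $F(t)=(1-t)Z=\big(1-\frac B{1-t}\big)^{-1}$, $P_1=1$ and
\[ P_N=F(q^{N-1})M(q)\,F(q^{N-2})M(q^2)\cdots F(q)M(q^{N-1}). \]
Equation \eqref{eq:exchange} says that $M(\xi)F(t/\xi)=\sigma_t\big(F(t/\xi)M(\xi)\big)$. Applying this with $t=q^N$ to the inner factors of $P_{N+1}$ gives
\[ P_{N+1}=O(q^N)P_N,\qquad\text{where}\quad O(t)P=F(t)\,\sigma_t(P)\,M(t). \]
Write $F=F(t)$ and $\tilde\sigma(P)=Fg^{-1}\sigma_t(P)gF^{-1}$. The homomorphism $\tilde\sigma$ fixes $B$. Modulo the left ideal $\A B$ we have $M(t)\equiv g$ and $F\equiv1$, and therefore
\begin{equation}\label{eq:O}
O(t)P\equiv FgF^{-1}\,\tilde\sigma(P).
\end{equation}
So $O(t)$ acts on $\A/\A B$, and there $O(0)P=Pa^{-1}=P$. With $K=FJ=1-a(1-e^X)Z$, equation \eqref{eq:polar} becomes
\begin{equation}\label{eq:tilde}
\sum_k\tilde\sigma(C_k)(-X)^{-k}=Kg^{-1}\Big(\sum_kC_k(-X)^{-k}\Big)K^{-1}FgF^{-1}+O(1).
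\end{equation}
Define a \emph{degree} by $\deg B=0$, $\deg C_k=k$ and $\deg X=1$. Since $K$ and $g$ equal $1$ in degree $0$, the operators $O_s$ on $\A/\A B$ given by \eqref{eq:expand} raise the degree by at least $1$. By \eqref{eq:iterate} we have $\lim P_N=\sum_v[v]O_v(1)$ in this quotient.

Let $\pi:\A\to\Q\langle\langle x,y\rangle\rangle$ be the substitution with $\pi(a)=e^{-x}$ and $\pi(M(\xi))=e^{L_1(\xi)y}$. Then $\pi(C_k)=y^k/k!+O(y^{k+1})$, and all words in $\pi(\A B)$ end in $x$. In a term of $(\pi(P_N)|w)$, the last letter of $w$ comes from some $M(q^m)$ and contributes a multiple of $q^m$. The factors $F$ to its left are mapped to $e^x+O(q^{N-m})$. Thus $(\pi(P_N)|w)=[w]^\sh+O(q^N)$, and
\begin{equation}\label{eq:drop}
[w]^\sh=\sum_v\big(\pi(O_v(1))\big|w\big)\,[v].
\end{equation}
By weight and degree, only nonempty $v$ with $|v|\le|w|$ and $l(v)\le l(w)$ contribute.

Finally $O_1P=P-\sigma_\infty(P)b$. Since $\pi(b)=e^{-y}$ commutes with all $\pi(C_k)$, we get $\pi(O_1P)=(1-e^{-y})\pi(P)$ up to words ending in $x$. This begins with $y$, so words $v$ beginning with $z_1$ do not contribute to \eqref{eq:drop}.
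\end{proof}

The series $\varphi_0=e^{-[1]y}\varphi$ is group-like, has $(\varphi_0|x)=(\varphi_0|y)=0$ and agrees with $\varphi$ on admissible words. For $w\ne1$ the coefficient $(\varphi_0|w)$ is therefore a linear combination of admissible coefficients of the same weight and length, and it lies in $\mathcal A_{|w|,l(w)}$. For $\lambda\in V_{k,l}$ we define
\[ \psi(\lambda)=\sum_{|w|=k,\ l(w)=l}\lambda\big((\varphi_0|w)\big)\,w . \]
This is a Lie polynomial in $x,y$, because $\lambda$ vanishes on products. The map $\psi$ is injective on $V_{k,l}$ exactly if the admissible $[w]^\sh$ of weight $k$ and length $l$ span $\mathcal A_{k,l}/\mathcal D_{k,l}$.

\begin{prop}\label{prop:four}
For $l\le4$ the map $\psi$ is injective on $V_{k,l}$.
\end{prop}
\begin{proof}
Up to terms of degree $\ge2$ or of positive total weight, we have $K=1+XZ$, $g=1+C_1Z$ and $FgF^{-1}=1+ZC_1$. By \eqref{eq:O} and \eqref{eq:tilde}, the part of $O_s$ which raises the weight by exactly $s$ and the degree by exactly $1$ is
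\[ \bar O_sP=\alpha C_1P+E_\alpha P,\qquad\alpha=B^{s-1}. \]
Here $E_\alpha$ is the derivation with $E_\alpha B=0$ and
\[ E_\alpha C_j=C_{j+1}\alpha-\alpha C_{j+1}+C_j\alpha C_1-C_1\alpha C_j . \]
For $H=C_1^2-C_2$ this gives
\begin{equation}\label{eq:E}
E_\alpha C_1=C_2\alpha-\alpha C_2,\qquad E_\alpha H=(C_1C_2-C_3)\alpha-\alpha(C_2C_1-C_3).
\end{equation}
Let $\bar\pi(B)=x$ and $\bar\pi(C_j)=y^j/j!$. If $\psi(\lambda)=0$ and $f=f_\lambda$, then \eqref{eq:drop} shows that
\begin{equation}\label{eq:kernel}
\sum_{v\text{ admissible}}(f|v)\,\big(\bar\pi(\bar O_v(1))\big|w\big)=0\qquad\text{for all admissible }w.
\end{equation}

Suppose $f\neq0$, and let $h$ be the largest number of letters different from $z_1$ in a word of $f$. By \eqref{eq:agree} we have $1\le h<l$. The part of $f$ with $h$ such letters is a Lie polynomial. It is determined by its coefficients at the reversed Lyndon words for the order $z_1<z_2<\cdots$, which are admissible and end in $z_1$. So it suffices to show $(f|w)=0$ for all admissible $w$ which end in $z_1$ and have $h$ letters different from $z_1$.

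Such a $w$ has $h$ runs of the letter $x$. Each $\bar O_s$ with $s\ge2$ inserts one block $B^{s-1}$, and $\bar O_1$ inserts none. Hence only words $v$ with $h$ letters different from $z_1$ contribute to \eqref{eq:kernel}, and we may discard all terms in which two blocks touch or which end in $B$. By \eqref{eq:E}, a factor $C_1$ or $H$ which fills the space between a block and the next block, or between a block and the end of the word, then contributes nothing to $E_\alpha$ for $\alpha\ne1$. Also $E_1C_1=0$. If $v$ does not end in $z_1$, all remaining terms therefore end in $BC_1$, and $v$ does not contribute. There are three cases.

If $h=l-1$, then $v=z_{s_1}\cdots z_{s_{l-1}}z_1$ and $\bar O_v(1)=B^{s_1-1}C_1\cdots C_1B^{s_{l-1}-1}H$. This is mapped to $\frac12v$, so $(f|w)=0$.

If $h=1$, then $v=w=z_sz_1^{l-1}$. The part of $\bar O_v(1)$ beginning with $B$ is $B^{s-1}HC_1^{l-2}$, which is again mapped to $\frac12v$.

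If $l=4$ and $h=2$, let $m,n\ge2$ and $\alpha=B^{n-1}$. We have
\[ \bar O_n\bar O_1\bar O_1(1)=\alpha HC_1+C_2\alpha C_1-C_1\alpha C_2,\qquad \bar O_1\bar O_n\bar O_1(1)=C_1\alpha H+\alpha(HC_1-C_1H). \]
Applying $\bar\pi\bar O_m$ and keeping the admissible words which end in $z_1$, we obtain
\begin{align*}
z_mz_nz_1z_1&\longmapsto\tfrac12z_mz_nz_1z_1-\tfrac14z_mz_1z_nz_1-\tfrac14z_nz_1z_mz_1,\\
z_mz_1z_nz_1&\longmapsto\tfrac13z_nz_mz_1z_1+\tfrac14z_mz_1z_nz_1-\tfrac12z_nz_1z_mz_1 .
\end{align*}
With $p_{mn}=(f|z_mz_nz_1z_1)$ and $r_{mn}=(f|z_mz_1z_nz_1)$, equation \eqref{eq:kernel} reads
\[ 3p_{mn}+2r_{nm}=0,\qquad r_{mn}-2r_{nm}=p_{mn}+p_{nm}. \]
Hence $5r_{mn}=4r_{nm}$ for all $m,n$, which forces $r=p=0$.
\end{proof}

\section{A family of relations between brackets}
Let $\partial$ be the derivation of the concatenation algebra $\h^1$ with $\partial z_s=sz_{s+1}$.

\begin{thm}\label{thm:shift}
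Let $u=z_{s_1}\cdots z_{s_l}$ be admissible of weight $k-1$. Then modulo $\mathcal D_{k,l}$ the sum
\[ [\partial u]=\sum_{j=1}^ls_j\,[s_1,\dots,s_j+1,\dots,s_l] \]
is a linear combination of brackets of weight $k$ and length $l$ with all entries $\ge2$.
\end{thm}
\begin{proof}
We have to show that $\lambda([\partial u])=0$ for all $\lambda\in V^0_{k,l}$.

Set $B=C_1$, i.e.\ $a=b$, in Lemma \ref{lem:exchange}. Letting $\xi\to\infty$ in \eqref{eq:exchange} gives $a'b=(1-C_1')a$, so $B'=C_1'$. Hence $\sigma_{1/t}$ induces a substitution $\rho_t$ on $\A_0=\Q\langle\langle C_1,C_2,\dots\rangle\rangle$. It does not decrease the total weight, because $\frac1{1-1/t}=1-\frac1{1-t}$. Moreover $\rho_0=\mathrm{id}$ and $\rho_\infty(P)=bPb^{-1}$.

Give each $C_j$ length $1$. In length $0$ we have $g=1$, and $J$ is a scalar. So by \eqref{eq:polar} the series $\rho_t(C_j)-C_j$ has length $\ge2$. With $U(t)=1+C_1L_1(t)=\frac{1-bt}{1-t}$, equation \eqref{eq:exchange} becomes
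\begin{equation}\label{eq:exch2}
M(\eta)U(t\eta)^{-1}=\rho_t\big(U(t\eta)^{-1}M(\eta)\big).
\end{equation}

Adjoin a central element $\delta$ with $\delta^2=0$, of weight $1$ and length $0$, and put $\xi=1+\delta$. Then $L_s(\xi t)=L_s(t)+\delta sL_{s+1}(t)$. For $N\ge0$ define
\[ \Phi_N=\cdots M(\xi q^2)U(\xi q^{N+2})^{-1}\,M(\xi q)U(\xi q^{N+1})^{-1}. \]
Applying \eqref{eq:exch2} with $t=q^N$ to each pair of factors and regrouping, we find for $N\ge1$
\[ \Phi_N=T(q^N)\Phi_{N-1},\qquad\text{where}\quad T(t)P=\rho_t\big(P\,U(\xi t)\big). \]
We have $T(0)=\mathrm{id}$ and $T(\infty)P=bP$. So in the expansion \eqref{eq:expand} the operator $T_1$ is the left multiplication by $C_1$. Each $T_s$ raises the weight by at least $s$ and the length by at least $1$.

The function $M(\eta)U(\eta)^{-1}$ equals $1$ both at $\eta=0$ and at $\eta=\infty$. Therefore
\[ M(\xi\eta)U(\xi\eta)^{-1}=1+\sum_{s\ge2}\tilde C_sL_s(\eta), \]
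with $\tilde C_s$ of weight $\ge s$ and length $\ge1$, and only brackets with entries $\ge2$ occur in $\Phi_0$. On the other hand $\Phi_N$ tends to $\cdots M(\xi q^2)M(\xi q)$. Now \eqref{eq:iterate} gives
\begin{equation}\label{eq:main}
\sum_w\big([w]+\delta[\partial w]\big)C_w=\sum_{w,v}[w]\,[v]\;T_w(\tilde C_v).
\end{equation}
Here $v$ runs over the words in $z_2,z_3,\dots$, and $C_w$, $\tilde C_v$ denote the corresponding products.

Consider the coefficient of $\delta C_u$, a monomial of weight $k$ and length $l$. On the right only pairs with $|wv|\le k$ and $l(wv)\le l$ contribute. Words $w$ beginning with $z_1$ do not contribute, since $C_u$ does not begin with $C_1$. So we can apply $\lambda$ term by term. It vanishes on all terms with $v\neq1$ and on all terms of lower weight or length. Thus
\[ \lambda([\partial u])=\text{coefficient of $\delta C_u$ in } f_\lambda(\bar T_1,\bar T_2,\dots)(1), \]
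where $\bar T_s$ is the part of $T_s$ which raises the weight by exactly $s$ and the length by exactly $1$.

The part of the homomorphism $\rho_t$ which raises the length by $1$ is a derivation. Therefore $\bar T_sP=D_sP+Pc_s$, where $D_s$ is a derivation of $\A_0$, extended $\delta$-linearly, and where $c_1=C_1$, $c_2=\delta C_1$ and $c_s=0$ for $s\ge3$. Let $\mu_c$ denote the left multiplication by $c\in\A_0$. Then
\[ \bar T_1=\mu_{C_1},\qquad \bar T_s\mu_c-\mu_c\bar T_s=\mu_{D_sc}. \]
Since $\lambda\in V^0_{k,l}$, the Lie polynomial $f_\lambda$ vanishes for $z_1=0$, so it lies in the Lie ideal generated by $z_1$. Hence $f_\lambda(\bar T_1,\bar T_2,\dots)=\mu_c$ for some $c\in\A_0$. As $c$ does not involve $\delta$, the claim follows.
\end{proof}

\begin{ex}
For $u=z_2z_1$ we have $[\partial u]=2[3,1]+[2,2]$. Here the theorem reflects the relation $[4]=2[2,2]-2[3,1]+[3]-\frac13[2]$ from \cite{BK}.
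\end{ex}

Order the letters by $z_1<z_2<\cdots$, and let $N(k,l)$ be the number of Lyndon words of weight $k$ and length $l$ which contain $z_1$.

\begin{cor}\label{cor:bound}
For $l\ge2$ we have $\dim V^0_{k,l}\le N(k,l)-N(k-1,l)$.
\end{cor}
\begin{proof}
Let $W_k$ be spanned by the words of weight $k$ and length $l$ which contain $z_1$. The Lie polynomials in $W_k$ form a space of dimension $N(k,l)$. The transpose of $\partial$ is the derivation $\partial^{t}$ with $z_s\mapsto(s-1)z_{s-1}$. For $\lambda\in V^0_{k,l}$ we have $f_\lambda\in W_k$. By Theorem \ref{thm:shift} the Lie polynomial $\partial^tf_\lambda$ contains no admissible word, and since its length is at least $2$, it is zero.

It remains to show that $\partial^t:W_k\to W_{k-1}$ is surjective on Lie polynomials. Identify $z_{s_1}\cdots z_{s_l}$ with $X_1^{s_1-1}\cdots X_l^{s_l-1}$ and put $Y_j=\partial/\partial X_j$. Then $\partial^t=Y_1+\dots+Y_l$, and $\bigoplus_kW_k$ is the kernel of $Y_1\cdots Y_l$. The dual map is the multiplication by $Y_1+\dots+Y_l$ on $\Q[Y_1,\dots,Y_l]/(Y_1\cdots Y_l)$, which is injective for $l\ge2$. So $\partial^t$ maps $W_k$ onto $W_{k-1}$. The Dynkin projection onto Lie polynomials is a linear combination of permutations of the $l$ positions. It preserves the $W_k$ and commutes with $\partial^t$, which finishes the proof.
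\end{proof}

\section{The spaces $\MD^S$ and $\qMZ^S$}
Let $\mathfrak a_{k,l}$ be the space of Lie polynomials in $x,y$ of weight $k$ and length $l$ in which every word contains the factor $yy$. The words in \eqref{eq:agree} do not contain $yy$, so these Lie polynomials can be used to deform $\varphi$. The next lemma shows that there are enough of them.

\begin{lem}\label{lem:room}
For $k>l\ge3$ we have $\dim V^0_{k,l}\le\dim\mathfrak a_{k,l}$.
\end{lem}
\begin{proof}
Let $N'$ be the number of Lyndon words of weight $k$ and length $l$ which begin with $z_1z_1$. Writing them in the letters $x,y$, we see that $N'$ counts the primitive necklaces with $k-l$ beads $x$ and $l$ beads $y$ which contain $yyy$.

By Lazard elimination, the elements $\operatorname{ad}_y^i(x)$ with $i\ge0$ freely generate a Lie algebra. Cutting a necklace into pieces $y^ix$ shows that exactly $N'$ elements of its Lyndon basis have weight $k$ and length $l$ and involve a generator with $i\ge3$. They lie in the ideal generated by
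\[ \operatorname{ad}_y^3(x)=y^3x-3y^2xy+3yxy^2-xy^3, \]
and hence in $\mathfrak a_{k,l}$. So $N'\le\dim\mathfrak a_{k,l}$.

By Corollary \ref{cor:bound} it now suffices to show $N(k,l)-N'\le N(k-1,l)$. The left side counts the Lyndon words $z_1z_sv$ with $s\ge2$. In such a word the last letter is not $z_1$, and every $z_1$ is followed by a letter $\ge z_s$. Send it to $z_1z_{s-1}v$. If $s\ge3$, the first letter of the new word is the only $z_1$ followed by a letter $<z_s$. If $s=2$, its initial run is the only cyclic run of at least two letters $z_1$. In both cases the new word is strictly smaller than its other rotations. We obtain an injection into the Lyndon words counted by $N(k-1,l)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:1}}]
Fix $k>l\ge1$ and omit these indices from $V$, $V^0$ and $\mathfrak a$. We first choose a linear map $\beta:V\to\mathfrak a$ such that $\psi+\beta$ is injective. If $\psi$ is injective we take $\beta=0$. By Proposition \ref{prop:four} this covers $l\le4$.

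Otherwise $l\ge5$. By \eqref{eq:agree} we have $\psi^{-1}(\mathfrak a)\subset V^0$, so Lemma \ref{lem:room} gives
\[ \dim\ker\psi+\dim(\psi(V)\cap\mathfrak a)=\dim\psi^{-1}(\mathfrak a)\le\dim\mathfrak a . \]
Let $\mathfrak c$ be a complement of $\psi(V)\cap\mathfrak a$ in $\mathfrak a$. By this inequality there is a map $\beta:V\to\mathfrak c$ which is injective on $\ker\psi$. If $\psi(\lambda)+\beta(\lambda)=0$, then $\beta(\lambda)\in\psi(V)\cap\mathfrak c=0$. Hence $\lambda\in\ker\psi\cap\ker\beta=0$, as required.

View $\beta$ as an element of $(\mathcal A_{k,l}/\mathcal D_{k,l})\otimes\mathfrak a_{k,l}$ and lift it to $\Lambda_{k,l}\in\mathcal A_{k,l}\otimes\mathfrak a_{k,l}$, with $\Lambda_{k,l}=0$ if $\beta=0$. We define
\begin{equation}\label{eq:def}
\Lambda=\sum_{k>l\ge5}\Lambda_{k,l},\qquad\varphi^S=\varphi\,\exp(\Lambda),\qquad[w]^S=(\varphi^S|w).
\end{equation}
Since $\Lambda$ is a Lie series, $\varphi^S$ is group-like and the $[w]^S$ fulfill the shuffle product. Every word of $\exp(\Lambda)-1$ contains $yy$ and has length $\ge5$. This gives \eqref{eq:agree} for the $[w]^S$, and also iii).

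The group-like series $\varphi_0\exp(\Lambda)$ agrees with $\varphi^S$ on admissible words, and its other coefficients at words $w\ne1$ are linear combinations of the admissible ones of the same weight and length. They all lie in $\mathcal A_{|w|,l(w)}$. In weight $k$ and length $l$ the series is congruent to $\varphi_0+\Lambda$ modulo $\mathcal D_{k,l}$, so applying $\lambda\in V_{k,l}$ to this part gives $\psi(\lambda)+\beta(\lambda)$. A form $\lambda$ which vanishes on all admissible $[w]^S$ of weight $k$ and length $l$ is therefore zero. In other words these series span $\mathcal A_{k,l}/\mathcal D_{k,l}$.

By induction on $k+l$ and the shuffle product formula, $\mathcal D_{k,l}$ lies in the span of the admissible $[w]^S$ of weight $\le k$ and length $\le l$. Hence this span is $\mathcal A_{k,l}$, which is the admissible case of i).

For arbitrary indices we use $[1]^S=[1]$ and $\h^1=\h^0[z_1]$, once for the shuffle product and once for the index-shuffle together with an induction on the length. This shows that both spaces in i), with the constants included, are equal to
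\[ \sum_{0\le j\le\min(k,l)}[1]^j\,(\Q+\mathcal A_{k-j,l-j}). \]
Finally ii) follows from i) and \eqref{eq:vI}.
\end{proof}

\begin{rem}
The proof works equally for $\varphi\exp(\varepsilon\Lambda)$ with any rational $\varepsilon\neq0$. So Bachmann's system is the member $\varepsilon=0$ of a polynomial family, all other members of which satisfy Theorem \ref{thm:1}. It has property i) itself if and only if $\Lambda=0$. This remains open.
\end{rem}

\section{Multiple Eisenstein series $G^S$}
We recall the construction of \cite{BT} (see also \cite[Section 6]{Ba}), with all words reversed to match our order of summation. Goncharov's coproduct, followed by the shuffle regularised MZV $\zeta^\sh$ in the first factor, is a homomorphism of shuffle algebras
\[ \h^1\longrightarrow\MZ\otimes\h/(x\sh\h),\qquad w\longmapsto\sum_vc_v(w)\otimes v . \]
Here $v$ runs over the subsequences of the word $w$ in $x,y$. The coefficient $c_v(w)$ is a product of regularised iterated integrals, one for each gap that $v$ leaves in $w$. One has $c_w(w)=1$ and $c_\emptyset(w)=\zeta^\sh(w)$. Moreover $c_v(w)=0$ if a nonempty gap lies between two equal consecutive letters of $v$, because the endpoints of that integral coincide. The regularised multiple Eisenstein series are
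\[ G^\sh_w=\sum_vc_v(w)\,(-2\pi i)^{|v|}\,(\varphi|v), \]
and it is proved in \cite{BT} that $G^\sh_w=G_w$ if all entries of $w$ are at least $2$.

\begin{dfn}
For a word $w\in\h^1$ and $\varphi^S$ as in \eqref{eq:def} we set
\[ G^S_w=\sum_vc_v(w)\,(-2\pi i)^{|v|}\,(\varphi^S|v). \]
\end{dfn}

\begin{proof}[{\bf Proof of Theorem \ref{thm:2}}]
The series $\varphi^S$ is group-like, satisfies $(\varphi^S|x)=0$ and equals $1$ at $q=0$. So the $G^S_w$ fulfill the shuffle product and have the constant term $\zeta^\sh(w)$. If $w$ does not contain $yy$, then neither does any $v$ with $c_v(w)\ne0$. For these $v$ we have $(\varphi^S|v)=(\varphi|v)$, and hence $G^S_w=G^\sh_w$. This proves i).

The difference $G^S_w-(-2\pi i)^{|w|}[w]^S$ is a $\mathcal K$-linear combination of series $[v]^S$ with $|v|<|w|$. By induction on the weight, the $G^S_w$ and the $[w]^S$ have the same $\mathcal K$-span, which is $\MZB$ by Theorem \ref{thm:1}. The remaining claims follow from \cite[Theorem 2]{Ba} and from the stability of $\BD$ under $q\frac d{dq}$ \cite[Proposition 4.2]{Ba}.
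\end{proof}

\end{document}
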